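# A short proof that regular parallelisms of PG(3,ℝ) with a 2-dimensional group are at most 3-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwen and Steinke proved that a regular topological parallelism of real projective 3-space with a 2-dimensional automorphism group has dimension at most 3. We give a one-page proof based on the signature of the Klein form. It uses no topology of surfaces and does not assume the compactness theorem for automorphism groups of parallelisms. We also give an explicit 5-dimensional regular topological parallelism admitting a circle group. This shows that the theorem is sharp and answers a question of Betten and Riesinger.

## 1. Introduction

A *spread* of $\mathrm{PG}(3,\mathbb R)$ is a set of lines partitioning the points. A *parallelism* $\Pi$ is a set of spreads partitioning the lines. It is *regular* if each of its spreads is projectively equivalent to the set of complex 1-dimensional subspaces of $\mathbb C^2=\mathbb R^4$. It is *topological* if the parallel to a line $\ell$ through a point $p$ depends continuously on $(p,\ell)$. The group $\operatorname{Aut}\Pi$ is the stabilizer of $\Pi$ in $\mathrm{PGL}(4,\mathbb R)$.

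In the Klein model, recalled in Section 2, a regular parallelism corresponds to a set of lines of $\mathrm{PG}(5,\mathbb R)$. Its *dimension* $\dim\Pi$ is the projective dimension of their span. Betten and Riesinger introduced this invariant and showed that the values $2,3,4,5$ occur. In [BR2] they asked two questions:

1. Can a 2-dimensional group act when $\dim\Pi\ge4$?
2. Can a circle group act when $\dim\Pi=5$?

The main theorem of Löwen and Steinke answers the first.

**Theorem 1** ([LS, Theorem 1.1]). *If $\Pi$ is a regular topological parallelism and $\dim\operatorname{Aut}\Pi=2$, then $\dim\Pi\le3$.*

### The known proof

The only earlier proof I know is that of [LS]. It has three stages.

- **Compactness.** The identity component of $\operatorname{Aut}\Pi$ is compact, hence a 2-torus. This is quoted from Betten and Löwen [BL], who prove it for all topological parallelisms by examining the conjugacy classes of one-parameter groups one by one. See [L2] for the full group.
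- **Transformation groups.** The space $\Pi$ is homeomorphic to $\mathbb RP^2$. By the theorems of Baire and Newman, or alternatively by Mostert's results on orbits of codimension one, some circle subgroup acts trivially on it.
- **Case analysis.** The fixed lines of this circle in $\mathrm{PG}(5,\mathbb R)$ are classified according to its weights. The unwanted cases are excluded because $\mathbb RP^2$ is connected and does not embed in the 2-sphere.

### What is new

Section 3 gives a proof that uses none of these results. Compactness follows from one inequality. The other two stages are replaced by a sign computation and the fact that $\mathfrak{so}(3)$ has no 2-dimensional subalgebra. Beyond the Klein model, which is needed to state the theorem, we use only linear algebra, the Lie algebra of a closed matrix group, and averaging over a compact group.

Section 4 contains two further results that appear to be new. For a 2-torus the hypothesis "topological" can be dropped (Corollary 2). The second question of Betten and Riesinger, recorded as open in [LS, Section 2], has a positive answer (Theorem 4).

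## 2. The Klein model

This section recalls the standard setting of the theorem. Dimensions of subspaces are vector space dimensions, and "plane" means a 2-dimensional vector subspace.

The wedge product defines a symmetric bilinear form $\langle\ ,\ \rangle$ of signature $(3,3)$ on $V=\Lambda^2\mathbb R^4$. Put $q(v)=\langle v,v\rangle$. The symbol $\perp$ always refers to this form. Lines of $\mathrm{PG}(3,\mathbb R)$ correspond to nonzero isotropic vectors of $V$, up to scalars. The action on $V$ identifies $\mathrm{PSL}(4,\mathbb R)$ with the identity component of $\mathrm O(V)$.

Regular spreads correspond bijectively to definite planes $L\subset V$. The spread belonging to $L$ consists of the lines represented by the isotropic vectors in $L^\perp$. Thus a regular parallelism $\Pi$ is the same as a set $\mathcal H$ of definite planes such that

$$\text{every nonzero isotropic vector is orthogonal to exactly one } L\in\mathcal H. \tag{H}$$

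See [BR1, Theorem 1.3] or [HR, Section 2]. The set $\mathcal H$ has more than one member, since no spread contains all lines. By definition,

$$\dim\Pi=\dim U-1,\qquad\text{where } U=\sum_{L\in\mathcal H}L .$$

The parallelism is topological if and only if $\mathcal H$ is compact in the Grassmannian [L1, Section 3]. A short proof is included in the appendix.

If $\mathcal H$ is compact, its stabilizer in $\mathrm O(V)$ is closed. The identity component $G$ of this stabilizer is then a closed matrix group, and it is identified with the identity component of $\operatorname{Aut}\Pi$.

## 3. Proof of Theorem 1

We assume that $\mathcal H$ is compact and $\dim G=2$. We must show that $\dim U\le4$.

**Step 1. Signs.** Let $L\ne M$ belong to $\mathcal H$. By (H), the space $W=(L+M)^\perp$ has no nonzero isotropic vector, so it is definite. Also $\dim W\ge2$. The sign of $W$ is opposite to that of $L$, since otherwise $L\oplus W$ would be a definite subspace of dimension at least 4. The same applies to $M$.

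Hence all members of $\mathcal H$ have the same sign. Replacing $q$ by $-q$ if necessary, we may assume that they are positive definite. Then

$$(L+M)^\perp \text{ is negative definite whenever } L\neq M \text{ belong to } \mathcal H. \tag{$*$}$$

**Step 2. The group $G$ preserves an orthogonal splitting $V=V_+\oplus V_-$ into a positive and a negative definite subspace, each of dimension 3.**

By $(*)$, the space $U^\perp$ is negative definite or zero, so $V=U\oplus U^\perp$. Therefore the $G$-invariant cone

$$C=U^\perp\cup\bigcup_{L\in\mathcal H}L$$

contains a basis of $V$. This cone is closed because $\mathcal H$ is compact, and $q$ has no zero on $C\setminus\{0\}$. Fix any norm on $V$, and let $c>0$ be the minimum of $|q|$ on the unit vectors of $C$. Then

$$c\,\|gv\|^2\le |q(gv)|=|q(v)|\qquad(g\in G,\ v\in C).$$

So $G$ is bounded. Being closed in $\operatorname{End}V$, it is compact.

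By averaging, choose a $G$-invariant positive definite inner product $(\ ,\ )$, and write $\langle v,w\rangle=(Sv,w)$. The operator $S$ is self-adjoint and commutes with $G$. Take $V_+$ and $V_-$ to be the sums of its eigenspaces for the positive and the negative eigenvalues, respectively.

**Step 3. If $g\in G$ fixes $V_+$ pointwise, then it fixes $U$ pointwise.**

Let $L\in\mathcal H$. Since $\dim V_+>\dim L$, some nonzero $n\in V_+$ is orthogonal to $L$. Then $n=gn$ is also orthogonal to $gL$. As $q(n)>0$, property $(*)$ forces $gL=L$.

The map $g-1$ vanishes on $V_+$ and sends $V_-$ into itself, so its image lies in $V_-$. Since $L$ is positive definite,

$$(g-1)L\subseteq L\cap V_-=0 .$$

**Step 4. Conclusion.** The Lie algebra $\mathfrak{so}(3)\cong(\mathbb R^3,\times)$ has no 2-dimensional subalgebra, because the cross product of two independent vectors lies outside their span. Since $\dim G=2$, the restriction homomorphism $G\to\mathrm{SO}(V_+)$ is therefore not injective.

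Take $g\ne1$ in its kernel. As $G$ is connected, $g$ acts on $V_-$ as a nontrivial rotation, with a 1-dimensional axis $A$. The fixed space of $g$ is $V_+\oplus A$, and by Step 3 it contains $U$. Hence $\dim U\le4$. ∎

*Attribution.* A relative of Step 1, that two intersecting members of $\mathcal H$ span an anisotropic space, appears in [HR, Section 4]. Rotations fixing $U$ pointwise occur in [BR3] and [LS]. The absence of 2-dimensional subgroups of $\mathrm{SO}(3)$ is used in [L3] to study larger groups.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### Parallelisms that need not be topological

**Corollary 2.** *Let $\Pi$ be any regular parallelism, topological or not. If $\Pi$ is invariant under a 2-torus $T\le\mathrm{PGL}(4,\mathbb R)$, then $\dim\Pi\le3$.*

*Proof.* Compactness of $\mathcal H$ was used only to show that $G$ is compact. The rest of Section 3 applies verbatim with $T$ in place of $G$. ∎

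### Larger groups

Löwen [L3, Corollary 3.2] showed that a regular topological parallelism with a group of dimension at least 3 is Clifford, and hence 2-dimensional. So the next statement is known. We derive it directly, so that our proof also covers Theorem 1 with "2" read as "at least 2".

**Proposition 3.** *If $\Pi$ is a regular topological parallelism and $\dim\operatorname{Aut}\Pi\ge2$, then $\dim\Pi\le3$.*

*Proof.* Steps 1–3 do not involve $\dim G$. If $G\to\mathrm{SO}(V_+)$ is not injective, the second paragraph of Step 4 applies. Otherwise its image has dimension at least 2, hence 3, and it is an isomorphism. The 3-dimensional representation $V_-$ of $G\cong\mathrm{SO}(3)$ is then either trivial or isomorphic to $V_+$.

Each $L\in\mathcal H$ meets $V_-$ trivially, so it is the graph of a linear map $\varphi\colon E\to V_-$ on a plane $E\subset V_+$. A normal vector $n\in V_+$ of $E$ is orthogonal to $L$. By $(*)$, the plane $E$ therefore determines $L$ within $\mathcal H$. It follows that $G$ is transitive on $\mathcal H$, and that $\varphi$ commutes with the stabilizer of $E$ in $G$. This stabilizer induces the full group $\mathrm O(E)$ on $E$.

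The half-turn about $n$ acts as $-1$ on $E$, hence also on $\varphi(E)$. If $V_-$ is trivial, this gives $\varphi=0$, so $L\subset V_+$. Otherwise identify $V_-$ with $V_+$ equivariantly. Then $\varphi(E)\subseteq E$. Since $\varphi$ commutes with $\mathrm O(E)$, it is a scalar $\lambda$, so $L\subset\{(x,\lambda x):x\in V_+\}$.

In both cases $L$ lies in a $G$-invariant subspace of dimension 3. By transitivity, this subspace contains $U$. ∎

### Sharpness

**Theorem 4.** *There is a regular topological parallelism of dimension 5 whose automorphism group contains a circle group.*

*Proof.* Write $V=\mathbb R^3\times\mathbb R^3$ with $q(x,y)=|x|^2-|y|^2$. For $n=(n_1,n_2,n_3)\neq0$ put

$$f(n)=\frac{n_3^2}{3|n|^2}\in[0,\tfrac13],\qquad L_n=\{(w,f(n)w): w\in\mathbb R^3,\ w\cdot n=0\}.$$

Each $L_n$ is a positive definite plane. It depends only on $\mathbb Rn$, and does so continuously. Hence $\mathcal H=\{L_n:n\ne0\}$ is compact.

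*Condition (H).* Scale a nonzero isotropic vector $(x,y)$ so that $|x|=|y|=1$. It is orthogonal to $L_n$ if and only if $x-f(n)y\in\mathbb Rn$. For $t\in[0,\frac13]$ we have $|x-ty|\ge\frac23$. So orthogonality holds if and only if $\mathbb Rn=\mathbb R(x-ty)$ for a fixed point $t$ of the map

$$F\colon[0,\tfrac13]\to[0,\tfrac13],\qquad F(t)=f(x-ty).$$

Let $\theta$ be the angle between $n$ and the third basis vector $e_3$. Then $f(n)=\frac13\cos^2\theta$, so

$$|\nabla f(n)|=\frac{|\sin2\theta|}{3|n|}\le\frac1{3|n|}.$$

Thus $|F'|\le\frac12$, and $F$ has exactly one fixed point. This proves (H), so $\mathcal H$ defines a regular topological parallelism $\Pi$.

*Dimension.* We have $L_{e_1}+L_{e_2}=\mathbb R^3\times0$. Modulo this subspace, $L_{e_3}$ contributes $(0,e_1)$ and $(0,e_2)$, while $L_{e_1+e_3}$ contributes $(0,e_1-e_3)$. Hence $U=V$ and $\dim\Pi=5$.

*Symmetry.* If $R$ is a rotation about $e_3$, then $f(Rn)=f(n)$. So $(x,y)\mapsto(Rx,Ry)$ sends $L_n$ to $L_{Rn}$. These maps form a circle subgroup of $G$. ∎

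By Proposition 3, the automorphism group of this parallelism has dimension exactly 1.

## Appendix: continuity and compactness

We verify the known fact that a regular parallelism is topological if and only if $\mathcal H$ is compact.

Suppose that $\Pi$ is topological. Let $L(\ell)\in\mathcal H$ belong to the class of the line $\ell$. The space $L(\ell)^\perp$ is 4-dimensional, nondegenerate and indefinite, so it is spanned by its isotropic vectors. Given $\ell_0$, choose four lines in its class that are represented by independent vectors, and choose a point on each. For $\ell$ near $\ell_0$, the parallels to $\ell$ through these points are still represented by independent vectors, and these span $L(\ell)^\perp$. Thus $\ell\mapsto L(\ell)$ is continuous. The line space is compact, so the image $\mathcal H$ is compact.

Conversely, suppose that $\mathcal H$ is compact. Consider the triples $(p,\ell,m)$ such that $p\in m$ and the vectors representing $\ell$ and $m$ are orthogonal to a common member of $\mathcal H$. They form a closed set, which is the graph of the parallel map $(p,\ell)\mapsto m$. A map into a compact space with closed graph is continuous.
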